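\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*),nosep}

\begin{document}
\title{Computing Tutte Paths in Logarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte paths are the standard means of finding Hamiltonian and long cycles in planar graphs. Schmid and Schmidt showed that a Tutte path of a 2-connected plane graph, with two arbitrary prescribed ends and a prescribed outer edge, can be computed in quadratic time. Biedl and Kindermann achieved linear time when both ends lie on the outer face. These algorithms are sequential.

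We show that the general problem can be solved deterministically in time $O(\log n)$ on a CRCW PRAM with polynomially many processors. This time is optimal up to a factor of $O(\log\log n)$. In particular, finding a Hamiltonian cycle, or a Hamiltonian path with prescribed ends, in a 4-connected planar graph is in NC. The proof arranges the inductions of Thomassen and Sanders so that their subproblems come from a family of polynomial size that can be listed in advance.
\end{abstract}

\section{Introduction}
Whitney~\cite{Whitney} proved that 4-connected plane triangulations are Hamiltonian, and Tutte~\cite{Tutte} extended this to all 4-connected planar graphs. Tutte's induction works with paths that may miss vertices, provided that every missed component has at most three neighbors on the path. These are now called \emph{Tutte paths} (Section~\ref{sec:prelim} has the precise definition). Let $C_G$ denote the outer cycle of a 2-connected plane graph $G$, and let $n:=|V(G)|$. Thomassen showed that one end of the path can be placed anywhere.

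\begin{theorem}[Thomassen~\cite{Thomassen}]\label{thm:T}
For every 2-connected plane graph $G$, edge $\alpha$ of $C_G$ and distinct vertices $x\in V(C_G)$ and $y\in V(G)$, some Tutte path joins $x$ and $y$ and contains $\alpha$.
\end{theorem}

Sanders removed the restriction on the other end.

\begin{theorem}[Sanders~\cite{Sanders97}]\label{thm:S}
For every 2-connected plane graph $G$, edge $\alpha$ of $C_G$ and distinct vertices $x,y\in V(G)$, some Tutte path joins $x$ and $y$ and contains $\alpha$.
\end{theorem}

The proofs recurse on overlapping subgraphs, so efficient algorithms required further ideas. Hamiltonian cycles of 4-connected planar graphs were computed in polynomial time by Gouyou-Beauchamps~\cite{GB}, and in linear time by Asano, Kikuchi and Saito~\cite{AKS} for triangulations and by Chiba and Nishizeki~\cite{CN89} in general. Schmid and Schmidt~\cite{SS} compute the path of Theorem~\ref{thm:S} in time $O(n^2)$. Biedl and Kindermann~\cite{BK} need only linear time when $x$ and $y$ are on $C_G$.

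All of these algorithms are sequential. Other classical sufficient conditions for Hamiltonicity do have parallel algorithms of polylogarithmic time, for example for tournaments~\cite{Soroker} and for Dirac graphs~\cite{DHK}. We know of no earlier such algorithm for Tutte's theorem.

\paragraph{Our Results.}
We solve the problem of~\cite{SS}, in its full generality, in logarithmic parallel time.

\begin{theorem}\label{thm:main}
Given a 2-connected plane graph $G$, an edge $\alpha$ of $C_G$ and distinct vertices $x,y\in V(G)$, a deterministic CRCW PRAM with $n^{O(1)}$ processors can compute a Tutte path from $x$ to $y$ through $\alpha$ in time $O(\log n)$. Every CRCW PRAM with $n^{O(1)}$ processors needs time $\Omega(\log n/\log\log n)$ for this task.
\end{theorem}

By standard simulations~\cite{KR}, the problem is therefore in $\mathrm{NC}^2$ and can be solved in space $O(\log^2 n)$. The same upper bounds hold for Tutte cycles through three outer edges (Corollary~\ref{cor:three}) and for the following problems.

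\begin{corollary}\label{cor:ham}
In a 4-connected plane graph, a Hamiltonian path between two given vertices $x,y$ through a given edge $\alpha\ne xy$, and a Hamiltonian cycle through two given edges, can be computed in time $O(\log n)$ on a CRCW PRAM with $n^{O(1)}$ processors.
\end{corollary}

The number of processors is a polynomial of large degree, so we do not improve the sequential bounds. We leave open whether polylogarithmic time can be combined with near-linear work.

\paragraph{Our Techniques.}
Our basic step is that of Tutte and Thomassen: delete a subpath $Q$ of the outer cycle, construct a path $P$ in the rest, and reroute $Q$ through what $P$ has left. There are two obstacles to running this recursion in parallel.

First, it is deep. We divide the outer cycle into at most three sides and delete them in rotation. Then every side that ever occurs runs along the boundary of a single ball, in the metric in which vertices on a common face have distance one. Hence all possible subproblems can be listed beforehand. Layers of this metric around the outer face are a familiar tool, used for instance in Hagerup's parallel depth-first search~\cite{Hagerup}; we need a separate center for each side.

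Second, the subproblems for $Q$ depend on $P$ and overlap those for $P$. The algorithms of~\cite{CN89,SS} remove this overlap. We keep it, and ask only where the solution meets the outer cycle next to a given edge. One such question reduces to at most two others, which can be charged to disjoint vertex sets. So it can be answered in polynomial time with logarithmic space and a stack, and such computations are known to parallelize~\cite{DR,Sudborough}.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple, and a plane graph is given by its rotation system and its outer face. We write $H-X$ for the deletion of the vertices of $X$, and $S[p,q]$ for the subpath of $S$ between $p$ and $q$. A path is \emph{trivial} if it is a single vertex. A face \emph{contains} the vertices on its boundary. In a 2-connected plane graph, this boundary is a cycle. We use the Jordan curve theorem in the following form.
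\begin{itemize}
\item[(J)] The ends of two disjoint curves on the same side of a cycle do not alternate on that cycle. The curves may touch the cycle.
\end{itemize}

Let $H$ be a 2-connected plane graph. A connected subgraph $R$ is a \emph{Tutte subgraph} if every component of $H-R$ has at most three neighbors in $R$, and at most two if it meets $C_H$. For paths and cycles, this is equivalent to the definition by bridges in~\cite{SS}. For $z\in V(C_H)$, an \emph{$x$-$z$-$y$-path} is a Tutte path from $x$ to $y$ that contains $z$ and at least two vertices of $C_H$; we allow $z\in\{x,y\}$. To prescribe an outer edge, we subdivide it and prescribe the new vertex.

If a Tutte subgraph $R$ has at least two vertices on $C_H$, these cut $C_H$ into paths, the \emph{gaps} of $R$. The \emph{gap at} an edge $e$ of $C_H$ is the one containing $e$. The \emph{pocket} of a gap is the component of $H-R$ that contains its inner vertices; it is empty if there are none. The neighbors of a non-empty pocket are exactly the two ends of its gap, so the gap and $H$ determine the pocket. By (J), a pocket meets $C_H$ only in its gap.

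A \emph{block} of a graph $J$ is a maximal 2-connected subgraph or a cut edge. If a block $M$ is an edge, we let $C_M:=M$, and regard $M$ as its own Tutte path and its own gap. Let $K$ be a single vertex or a connected union of blocks of $J$. Every path between two vertices of $K$ stays in $K$, and every component of $J-K$ has at most one neighbor in $K$. Thus all paths from a vertex $p$ to $K$ enter $K$ in the same vertex, the \emph{projection} $\pi_K(p)$. The \emph{chain} from $p$ to $q$ is the union of the blocks that contain an edge of a path from $p$ to $q$; it is the vertex $p$ if $p=q$. The \emph{ends} of a block $M$ of this chain are $\pi_M(p)$ and $\pi_M(q)$.

A \emph{disc} $M$ of $H$ consists of a cycle $C_M$ and everything inside it. Discs are 2-connected. For an edge $e$ of $C_M$, the face of $H$ \emph{behind} $e$ is the face at $e$ that is not inside $M$. If a vertex of $M$ is incident to an edge outside $M$, then it lies on $C_M$, and its two edges on $C_M$ are not both in $C_H$.

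\begin{lemma}\label{lem:disc}
Let $X$ be a connected subgraph of $H$ that meets $C_H$, and let $M$ be a 2-connected block of $H-X$. Then $M$ is a disc of $H$, and every face behind an edge of $C_M$ contains a vertex of $X$.
\end{lemma}
\begin{proof}
The subgraph $X$ lies outside $C_M$. So the disc bounded by $C_M$ is a 2-connected subgraph of $H-X$, and equals $M$. If a face behind $C_M$ avoided $X$, its boundary cycle would lie in $M$. It would then be the whole outer face of $M$, which is impossible as $X$ lies there.
\end{proof}

\section{A Decomposition with Few Subproblems}
We first describe one step of the recursion. We then apply it with two, one and no ends of the path on the outer cycle, and bound the number of possible subproblems in each case.

\subsection{The Peeling Step}\label{sec:step}
Lemmas~\ref{lem:comp}--\ref{lem:Q} are a version of Thomassen's argument~\cite{Thomassen,CN86}. We prove them in full, because we need more precise information and cannot exclude 2-separators first.

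\subsubsection{Construction of $P$}
Let $H$ be a 2-connected plane graph, and orient $C:=C_H$ in either direction. Let $Q$ be a subpath of $C$ with $V(Q)\ne V(C)$. The path $C-Q$ runs from a vertex $w$ to a vertex $s$. Let $\varepsilon$ be the edge of $C$ from $s$ to the first vertex of $Q$.

Let $K$ be either the vertex $s$ or a connected union of blocks of $H-Q$ that contains $s$. We call its blocks \emph{core blocks}. The \emph{required vertices} of a core block $M$ are $\pi_M(s)$, $\pi_M(w)$ and the cut vertices of $K$ in $M$. Suppose that every core block $M$ is given a Tutte path $P_M$ that contains its required vertices and at least two vertices of $C_M$. Let $P$ be the union of $s$ and these paths. Then $P$ is connected and contains $\pi_K(w)$.

\begin{lemma}\label{lem:comp}
Let $N$ be a component of $H-Q-P$.
\begin{enumerate}
\item If $N$ avoids $K$, it has at most one neighbor in $P$. Otherwise, $N\cap K$ is a component of $M-P_M$ for a core block $M$, and has the same neighbors in $P$ as $N$.
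\item Suppose that $N$ meets $K$, and that $N$ meets $C$ or has a neighbor in $Q$. Then $N\cap K$ is a pocket of $P_M$, and each of its two neighbors in $P$ shares a face with a vertex of $Q$.
\item If $N$ meets $C$ and has a neighbor in $Q$, then $N$ avoids $K$, and $N\cap C$ is the part of $C-Q$ before $\pi_K(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N$ avoids $K$, it is a component of $H-Q-K$. Otherwise, $N\cap K$ is connected and contains no cut vertex of $K$, and the rest of $N$ consists of components of $H-Q-K$ whose only neighbor in $K$ is in $N$. This gives (a).

Let $N$ meet $M$; then $M$ is 2-connected and hence a disc. Every vertex of $N$ projects to a vertex of $N\cap M$. Every vertex of $C-Q$ projects to $\pi_M(w)\in P$ or $\pi_M(s)\in P$, unless $M\cap C$ is a path between these two and the vertex is an inner vertex of it. So if $N$ meets $C$, it contains an inner vertex of $M\cap C\subseteq C_M$. If $N$ has a neighbor in $Q$, some vertex of $N\cap M$ is incident to an edge outside $M$. This vertex lies on $C_M$ and is not an inner vertex of $M\cap C$. In both cases $N\cap K$ is a pocket, and Lemma~\ref{lem:disc} completes (b).

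The two cases exclude each other, since a pocket meets $C_M$ in only one gap and the ends of $M\cap C$ are in $P$. This gives (c), as $C-Q$ stays in $K$ from $\pi_K(w)$ on.
\end{proof}

\subsubsection{Modification of $Q$}
The \emph{side blocks} are the blocks of $H-P$ that contain an edge of $Q$. They form the chain between the ends of $Q$.

Let $D$ be a 2-connected side block; it is a disc by Lemma~\ref{lem:disc}. Write $D\cap Q=Q[l,r]$, with $l$ before $r$. Then $C_D$ consists of $Q[l,r]$ and a path $T$ from $r$ to $l$. Let $N_D$ be the component of $H-Q-P$ that contains the inner vertices of $T$ (empty if there are none). An \emph{exit} is an inner vertex of $T$ that is incident to an edge outside $D$. A path can leave $D$ only at $l$, $r$ or an exit. As every vertex of $K$ is joined to $P$ within $K$, it follows that
\begin{equation}\label{eq:DK}
D\cap K\subseteq N_D.
\end{equation}
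An exit $p$ \emph{sees} a vertex $c\in P$ if some path from $p$ to $c$ meets $D$ only in $p$ and $P$ only in $c$. Since $D$ is a block of $H-P$, such paths avoid $Q$, and those from different exits are disjoint outside $P$. The vertices that are seen are exactly the neighbors of $N_D$ in $P$. By Lemma~\ref{lem:comp}, there are at most two.

\begin{lemma}\label{lem:corner}
The path $T$ has a vertex $t$, the \emph{corner} of $D$, such that the following holds for both $T'=T[r,t]$ and $T'=T[t,l]$.
\begin{enumerate}
\item $D\cap C=Q[l,r]\cup T[r,t]$ if $N_D$ meets $C$, and $D\cap C=Q[l,r]$ otherwise.
\item The inner vertices of $T'$ see at most one vertex in total.
\item If $T'$ has no edge in $C$, some vertex of $P$ is contained in all faces behind $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exits cut $T$ into segments, and there is one face behind each segment. This face meets $P$ by Lemma~\ref{lem:disc}. If we follow its boundary away from $D$ at an exit that ends the segment, we reach $P$ before returning to $D$, because $D$ is a block. Hence
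\begin{itemize}
\item[($*$)] every exit sees a vertex on the face behind each of its two segments.
\end{itemize}
So (b) implies (c): either there is only one face behind $T'$, or every face behind $T'$ contains the vertex seen by the inner vertices of $T'$.

Suppose that $N_D$ meets $C$. By Lemma~\ref{lem:comp}(c), it contains $w$ and has at most one neighbor in $P$. A path from an inner vertex of $T$ through $N_D$ to $w$, and then back along $C$ to $r$, avoids $P$ and so lies in $D$. Thus $r$ is the last vertex of $Q$ and $rw\in D$. The subpath of $C$ formed by $Q$ and $N_D\cap C$ meets the block $D$ in a path, which is $D\cap C$. We let $t$ be its last vertex.

If $N_D$ avoids $C$, then (a) holds for every $t$. If in addition at most one vertex is seen, we let $t:=r$.

Finally, let two vertices $c$ and $d$ be seen. Let $T_c$ be the shortest subpath of $T$ that contains all vertices seeing $c$, and define $T_d$ likewise. If $T_c$ is non-trivial, it forms a cycle $O$ in $H-Q-d$ with paths from its ends to $c$. As $Q$ lies outside $O$, so do the interior of $D$ and, by Lemma~\ref{lem:comp}(b), the vertex $d$. The faces behind $T_c$ are therefore inside $O$ and do not contain $d$. Moreover, no inner vertex of $T_c$ sees $d$, as the path to $d$ would stay inside $O$. The same holds with $c$ and $d$ exchanged.

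By ($*$), every face behind $T$ contains $c$ or $d$. So $T_c$ and $T_d$ share no edge, and neither is an inner vertex of the other. Hence some vertex $t$ has one of them in $T[r,t]$ and the other in $T[t,l]$. We take the first such $t$.
\end{proof}

Give every 2-connected side block $D$ an $l$-$t$-$r$-path $Q_D$, and let $Q_D:=D$ if $D$ is an edge. The union $Q^*$ of these paths is a path with the same ends as $Q$. If $Q$ is trivial, let $Q^*:=Q$.

\begin{lemma}\label{lem:Q}
$R:=P\cup\{\varepsilon\}\cup Q^*$ is a Tutte subgraph of $H$.
\end{lemma}
\begin{proof}
Let $K'$ be the union of $Q$ and the side blocks, and let $A$ be a component of $H-R$.

Suppose that $A$ avoids $K'$. Then $A$ has at most one neighbor in $K'$ and lies in a component $N$ of $H-Q-P$. If it has none, then $A=N$, and Lemma~\ref{lem:comp}(a,b) gives the required bounds. If it has one, then $N$ has a neighbor in $Q$. So $A$ has at most two neighbors in $P$, and at most one if it meets $C$.

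Otherwise, $A_0:=A\cap K'$ is a component of $D-Q_D$ for a side block $D$, and has the same neighbors in $Q^*$ as $A$. If $A_0$ avoids $T$, then $A=A_0$, and we are done because $Q_D$ is a Tutte path. If not, $A_0$ is a pocket whose gap lies in $T[r,t]$ or in $T[t,l]$. Then $A$ has two neighbors in $Q^*$ and, by Lemma~\ref{lem:corner}(b), at most one in $P$. If $A$ also meets $C$, then so does $N_D$. The vertices of $N_D\cap C$ outside $D$ project to $t\in Q_D$ in $H-P$, so they are not in $A$. Hence the gap lies in $T[r,t]\subseteq C$. None of its inner vertices is an exit, and $A$ has no neighbor in $P$.
\end{proof}

\subsubsection{Locating a Gap}
The side blocks depend on $P$. The next lemma shows that each of them depends on only one gap, and that we know in advance where to look for this gap.

\begin{lemma}\label{lem:one}
Let $e$ be an edge of $Q$ and let $K\neq s$. From $H$, $Q$, $K$ and $e$ alone, one can determine a core block $M$ and an edge $e'$ of $C_M$ with the following property. If $W$ is the pocket of the gap of $P_M$ at $e'$, then the side block $D$ containing $e$ is a block of $H-(K-W)$, and $W$ also determines its corner.
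\end{lemma}
\begin{proof}
Let $D_0\subseteq D$ be the block of $H-K$ that contains $e$, and let $l_0$ be its first vertex on $Q$. If $D_0=e$, let $e_0:=e$ and let $F$ be the inner face at $e$. Otherwise, let $e_0$ be the edge of $C_{D_0}$ at $l_0$ that is not in $Q$, and let $F$ be the face behind $e_0$. In both cases $F$ meets $K$: in the first because $e$ is on no cycle of $H-K$, and in the second by Lemma~\ref{lem:disc}. Walk along the boundary of $F$, starting from $l_0$ with $e_0$, up to the first vertex $v$ of $K$. Let $M$ be a core block containing $v$. As $F$ contains $l_0\notin M$, we have $v\in C_M$. Let $e'$ be an edge of $C_M$ at $v$.

If $D=e$, there is nothing to prove. Otherwise, we claim that $N_D\cap K\subseteq W$. By Lemma~\ref{lem:comp}(b), it suffices to show that $v\in N_D$ whenever $N_D$ meets $K$. If $F$ is inside $D$, this follows from~\eqref{eq:DK}. If not, $e_0$ is an edge of $T$ with $F$ behind it, and the walk enters $N_D$ in its first step.

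Suppose that the walk returns to $Q$ before reaching $v$. Up to that point, it closes a cycle with $Q$ in $H-P$, so it lies in $D$ and therefore equals $T$. Then $T$ has no exit. This is impossible, as $N_D$ meets $K$ and so has a neighbor in $P$. Hence all inner vertices of the walk lie in $N_D-K$. If there are none, then $v\in N_D$. Otherwise they lie in a component of $H-Q-K$ whose only neighbor in $K$ is $v$. Since $N_D$ is connected and meets $K$, again $v\in N_D$. This proves the claim.

Now $K-W$ contains $P$ and avoids $N_D$ and $D$. So $D$ is a block of $H-(K-W)$, and $N_D$ is empty or a component of $H-Q-(K-W)$. The corner was defined from $D$, $N_D$ and the neighbors of $N_D$.
\end{proof}

If $K=s$, the side blocks depend on no choice, and we put $W:=\emptyset$.

\begin{lemma}\label{lem:gap}
Let $e$ be an edge of $C$.
\begin{enumerate}
\item If $e$ lies in a core or side block $J$, then $R$ and the path chosen in $J$ have the same gap at $e$. The pocket in $H$ intersects $J$ in the pocket in $J$. If $e\in Q$, the two pockets are equal.
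\item Let $e\notin Q$. Then $H$, $Q$ and $K$ determine whether $e$ lies in a side block, and if so, this block and its corner. If $e$ lies in no core or side block, they determine the gap of $R$ at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), both ends of the path $J\cap C$ lie on the path chosen in $J$. If $J$ is a core block, the components of $H-Q-P$ that meet $J\cap C$ have no neighbor in $Q$ by Lemma~\ref{lem:comp}(c). They are thus components of $H-R$, and Lemma~\ref{lem:comp}(a) applies. If $J$ is a side block, it avoids $P$, and the components of $H-R$ that meet it were described in the proof of Lemma~\ref{lem:Q}. For $e\in Q$, the pocket in $J$ avoids $T$ and is itself such a component.

For (b), the edge $\varepsilon$ is a gap. So is the edge from $Q$ to $w$ if $w\in K$. Every other edge of $C$ outside $Q\cup K$ has an end in the component $N$ of $H-Q-K$ that contains $w$. As $\pi_K(w)\in P$, this is a component of $H-Q-P$. A side block $D$ that contains an edge of $C$ outside $Q$ has $N_D=N$, and is a block of $H-K$ by~\eqref{eq:DK}. Hence neither its existence nor its corner depends on $P$. The remaining edges form one gap, which ends in $\pi_K(w)$. It starts at the corner of $D$ if $D$ exists, and at the last vertex of $Q$ otherwise.
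\end{proof}

\subsection{Both Ends on the Outer Face}\label{sec:outer}
Fix the input graph $G$. Place an extra vertex $\omega$ in its outer face, and regard $\omega$ as contained in that face. Let distinct vertices have distance one if some face of $G$ contains both, and extend this to the shortest-path metric on $V(G)\cup\{\omega\}$. A \emph{ball} $B$ consists of all vertices within some distance $\rho\ge0$ of a center. We write $B^+$ for the ball with the same center and radius $\rho+1$. A face \emph{touches} $B$ if it contains a vertex of $B$.

A \emph{level path} for $B$ is a path in $G-B$ such that, for one of its two orientations, the face of $G$ to the left of every edge touches $B$. An \emph{arc} is a path, or a cycle traversed from one of its vertices, that becomes empty or a level path when its first and last vertex are deleted.

\begin{lemma}\label{lem:arcs}
For a ball $B$ and vertices $p,q$, at most one path from $p$ to $q$ in $G-B$ has only faces touching $B$ to the left of its edges. Hence $G$ has $O(n^4)$ arcs.
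\end{lemma}
\begin{proof}
Every vertex of $B$ but the center shares a face with a vertex that is closer to the center. So all faces touching $B$ lie in one face $f$ of $G-B$. Suppose there are two such paths. Follow the first from where they diverge until it meets the second again. This gives two internally disjoint subpaths with the same start and the same end. As $f$ is to the left of both, it lies on both sides of the cycle they form, a contradiction. There are $O(n^2)$ balls and $O(n^2)$ choices for the first and last edge of an arc.
\end{proof}

\begin{definition}
For $k\in\{2,3\}$, a \emph{$k$-sided instance} is a disc $H$ of $G$ whose outer cycle, in one of its orientations, is cut into consecutive and possibly trivial \emph{sides} $S_1,\dots,S_k$. It is \emph{tame} if every non-trivial side $S_j$ has a ball $B_j$ such that
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item every face of $G$ behind an edge of $S_j$ touches $B_j$, and
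\item every vertex of $H$ in $B_j$ lies on a side $S_i$ with $i<j$.
\end{enumerate}
\end{definition}

An inner vertex of a side lies on no other side. Hence \emph{every side of a tame instance is an arc}. Since the sides determine $H$, there are $O(n^{4k})$ tame $k$-sided instances. We always delete the first side. The next lemma shows that the newly exposed boundary can then serve as the last side.

\begin{lemma}\label{lem:grow}
Let $H$ be tame and let $M$ be a 2-connected block of $H-S_1$. There is a ball $B'$ with $B'\cap V(M)\subseteq V(C_H)$ that is touched by the face behind every edge of $C_M$ not in $C_H$.
\end{lemma}
\begin{proof}
The faces in question are inner faces of $H$, and thus faces of $G$. They meet $S_1$ by Lemma~\ref{lem:disc}. If $S_1$ is trivial, take $B':=V(S_1)$. Otherwise take $B':=B_1^+$, which contains $V(S_1)$ by (T1). By (T2), $B_1$ avoids $H$. So every vertex of $H$ in $B_1^+$ is on a face of $G$ that is not inside $H$, and therefore lies on $C_H$.
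\end{proof}

In a 3-sided instance, we let $S_1$ run from $z$ to $x$, $S_2$ from $x$ to $y$ and $S_3$ from $y$ to $z$, and we require $x\ne y$. We ask for an $x$-$z$-$y$-path of $H$. If $z=y$, we first replace $(S_1,S_2,S_3)$ by $(S_3,S_1,S_2)$. This only exchanges the ends of the desired path, and it preserves tameness since $S_3$ is trivial. So let $z\ne y$.

We apply the peeling step with $Q:=S_1$, and let $K$ be the chain from $y$ to $s$ in $H-Q$; it contains the path $S_3-z$. The core and side blocks are the \emph{children} of the instance. The 2-connected ones become 3-sided instances as follows.
\begin{itemize}
\item The second side of a core block $M$ is $M\cap S_3$, which joins the ends of $M$. Its first side is $M\cap S_2$ if $y\in M$, and trivial otherwise. Its third side is the rest of $C_M$.
\item The sides of a side block $D$ are $T[t,l]$, $Q[l,r]$ and $T[r,t]$, in this order.
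\end{itemize}
The first side of $M$ starts in $\pi_M(w)$. So the children ask for exactly the paths needed in Section~\ref{sec:step}. They have fewer vertices than $H$. We define the \emph{solution} of the instance recursively as $R=P\cup\{\varepsilon\}\cup Q^*$, formed from the solutions of the children. By Lemma~\ref{lem:Q}, it is an $x$-$z$-$y$-path.

\begin{lemma}\label{lem:tame}
The 2-connected children of a tame 3-sided instance are tame.
\end{lemma}
\begin{proof}
For a core block $M$, take the balls $B_2$, $B_3$ and $B'$ from Lemma~\ref{lem:grow}. They satisfy (T1). As $M$ avoids $S_1$, the ball $B_2$ avoids $M$, and $B_3$ meets $M$ only in $M\cap S_2$. The latter is empty if $y\notin M$, since $M\cap C_H$ is a subpath of $C_H-Q$. The ball $B'$ meets $M$ only in $M\cap C_H$, which is the union of the first two sides. This gives (T2).

For a side block $D$, give $Q[l,r]$ the ball $B_1$. Each of $T[t,l]$ and $T[r,t]$ that has no edge in $C_H$ gets the ball of radius zero around the vertex of Lemma~\ref{lem:corner}(c). All these balls avoid $D$. By Lemma~\ref{lem:corner}(a), the only other case is that $T[r,t]$ continues $Q$ along $C_H$. It then lies in $S_2$, because $y\in P$. We give it the ball $B_2$, which meets $D$ only in the earlier side $Q[l,r]$.
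\end{proof}

For any $x\neq y$ and $z$ on $C_G$, the graph $G$ itself is a tame instance, with all balls equal to $\{\omega\}$. We have thus constructed an $x$-$z$-$y$-path of $G$ by a recursion that uses only tame instances. We refer to this as the \emph{outer case}. Whenever we invoke it below, we regard the graph at hand as a new input graph.

\subsection{Proof of Theorem~\ref{thm:T}}\label{sec:T}
We need a reduction for an end that lies behind a 2-separator. As in~\cite{Thomassen}, we replace this end by an artificial outer vertex.

Let $H$ be a 2-connected plane graph, let $y\notin C_H$, and let $U$ be the component of $H-C_H$ that contains $y$. Suppose that all neighbors of $U$ lie on a subpath $\Phi$ of $C_H$, and let $c\ne d$ be the two extreme ones. Let $Y$ be the union of $U$ and the component of $H-\{c,d\}$, if any, that contains the inner vertices of $\Phi[c,d]$. By (J), applied to a path from $c$ to $d$ through $U$, the set $Y$ contains no other vertex of $C_H$. Its neighbors are $c$ and $d$.

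Obtain $\hat H$ from $H-Y$ by drawing a new path $c\hat yd$ in the outer face of $H$ alongside $\Phi[c,d]$. This graph is 2-connected. Let $\hat P$ be a Tutte path of $\hat H$ that ends in $\hat y$ and contains both ends of $\Phi$. By symmetry, let its last edge be $c\hat y$. Walk along $\Phi$ from $d$ away from $c$, and let $d'$ be the first vertex in $\hat P$ (possibly $d'=d$). Let $Y'$ be the pocket of the gap $\hat y,d,\dots,d'$.

The neighbors of $Y\cup Y'$ in $H$ are $c$ and $d'$. Let $H_1$ be the subgraph of $H$ induced by $Y\cup Y'\cup\{c,d'\}$. Unless $\Phi[c,d']$ is an edge, we add or redraw the edge $cd'$ along the rest of $C_H$. Then $H_1$ is 2-connected, and $C_{H_1}$ contains $\Phi[c,d']$ and $cd'$.

\begin{lemma}\label{lem:cut}
If $P_1$ is a Tutte path of $H_1$ from $d'$ to $y$ that starts with the edge $d'c$, then $(\hat P-\hat y)\cup(P_1-d')$ is a Tutte path of $H$. Each of its gaps is a gap of $\hat P$ or of $P_1$.
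\end{lemma}
\begin{proof}
The two parts meet only in $c$, and their union contains $c$ and $d'$. The components it leaves are those of $\hat H-\hat P$ other than $Y'$, and those of $H_1-P_1$. They keep their neighbors. If one of them meets $C_H$, it meets $C_{\hat H}$ or $C_{H_1}$, respectively. The gaps within $\Phi[c,d']$ come from $P_1$, and the others from $\hat P$.
\end{proof}

Now fix $y$, and consider a tame 2-sided instance $H$ in which $S_1$ is a path from $z$ to $x$ and $y\in H-x$. If $z=x$, then $S_2$ is the whole cycle. We ask for an $x$-$z$-$y$-path. The first instance is $G$, with both balls equal to $\{\omega\}$. We reduce $H$ to outer cases and at most one smaller tame 2-sided instance, its \emph{successor}. If $y\in C_H$, we are in the outer case. Otherwise, let $U$ be the component of $H-C_H$ that contains $y$.

\emph{Case 1: $U$ has a neighbor outside $S_1$.} We apply the peeling step with $Q:=S_1$, and let $K$ be the chain from $s$ to $y$ in $H-Q$. All side blocks are outer cases. So is every core block $M$ but the last: its ends and $\pi_M(w)$ are incident to edges outside $M$, and thus lie on $C_M$.

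If the last block $M$ is 2-connected, it is the successor. Its first side runs from $\pi_M(w)$ to $\pi_M(s)$; it is $M\cap C_H$ if this is non-empty, and trivial otherwise. The ball $B_2$ avoids $M$, so $B_2$ and the ball $B'$ of Lemma~\ref{lem:grow} show that $M$ is tame. By Lemma~\ref{lem:Q}, $R$ is an $x$-$z$-$y$-path.

\emph{Case 2: All neighbors of $U$ lie on $S_1$.} Then $x\ne z$. We use Lemma~\ref{lem:cut} with $\Phi:=S_1$, and take an $x$-$z$-$\hat y$-path $\hat P$ from the outer case. We obtain $P_1$ by the peeling step in $H_1$ with $Q:=d'$ and $s:=c$, defining $K$ and the successor $M$ as in Case~1.

It remains to check that $M$ is tame. It is a block of $H-d'$, and hence a disc of $H$. By Lemma~\ref{lem:disc}, the face behind any edge of $C_M$ not in $C_H$ contains $d'$. Each side of $M$ is a subpath of $S_1$ or has no edge in $C_H$. We give it the ball $B_1$ or $\{d'\}$, respectively. Both balls avoid $M$.

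This proves Theorem~\ref{thm:T}, for a prescribed outer vertex $z$ as well as for an edge. \qed

\subsection{The Three Edge Lemma}
\begin{lemma}[\cite{TY,Sanders96}]\label{lem:three}
Any three edges $\alpha,\beta,\gamma$ of $C_G$ lie on a common Tutte cycle of $G$.
\end{lemma}
\begin{proof}
We may assume that they are distinct. Let $Q$ be the component without $\gamma$ that remains of $C_G$ after deleting the edges $\alpha$ and $\beta$. Let $K$ be the chain from $w$ to $s$ in $G-Q$. The outer case gives a Tutte path between the ends of each core block, through $\gamma$ in the block containing $\gamma$. It then gives the paths in the side blocks. By Lemma~\ref{lem:Q}, $P\cup\{\alpha,\beta\}\cup Q^*$ is a Tutte cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:S}}\label{sec:S}
Following Sanders~\cite{Sanders97}, we represent the part of the path that has gone around the outer cycle by an artificial connection in the remaining graph. We choose this connection so that the boundary stays close to a ball.

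Fix $x$ and $y$. A \emph{spiral instance} is given by a non-trivial path $\Phi$ of $G$ from $b$ to $a$ and a face $F_0$ of $G$ that contains $a$ and $b$. We draw a new path $amb$ in $F_0$, and let $H$ be the disc bounded by the cycle $C$ that it forms with $\Phi$. We require $x,y\in H$ and ask for an $x$-$m$-$y$-path of $H$. The instance is \emph{tame} if
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $\Phi$ is the concatenation of two arcs, and
\item there is a ball $B$ such that $F_0$ touches $B$, $V(\Phi)\subseteq B^+$, and the vertices of $H$ in $B$ form a possibly empty initial segment of $\Phi$.
\end{enumerate}
In the first instance, $\Phi$ is $C_G$ without the edge $\alpha=ab$, and $amb$ is drawn in the outer face alongside $\alpha$. It is tame, as $\Phi$ is a level path for $\{\omega\}$ and $B=\{\omega\}^+$ satisfies (S2). Replacing $amb$ by $\alpha$ turns its solution into the path of Theorem~\ref{thm:S}. In all later instances, $F_0$ is an inner face of $G$. There are $O(n^9)$ tame instances of this kind.

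If $x$ or $y$ is on $C$, we apply Theorem~\ref{thm:T} to $H$. Next, let $x$ and $y$ lie in different components of $H-C$. We use Lemma~\ref{lem:cut} with the path $\Phi$, and may assume $x\notin Y$ after possibly exchanging $x$ and $y$. Indeed, if both choices failed, the two components would have the same extreme neighbors on $\Phi$, and each would have a neighbor strictly between them, contradicting planarity. Theorem~\ref{thm:T} then provides a $\hat y$-$m$-$x$-path $\hat P$, and afterwards $P_1$. In these cases there is no successor.

So let $x$ and $y$ lie in the same component $U$ of $H-C$. A \emph{rung} is an edge $qu$ with $q\in\Phi$ and $u\in U$. Contracting $U$ to a point shows that the rungs are linearly ordered along $\Phi$, with the following property. Two consecutive rungs $qu$ and $q'u'$ lie on an inner face whose boundary joins $u$ to $u'$ within $U$ and meets $C$ only in $\Phi[q,q']$.

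Let $a^*$ be the last neighbor of $U$ on $\Phi$, and let $J$ be the subgraph induced by $U$ and $a^*$. Let $K_0$ be the chain from $x$ to $y$ in $J$, let $\pi$ be the projection of $J$ onto $K_0$, and let $v:=\pi(a^*)$. Call a rung $qu$ \emph{good} if $q\ne a^*$ and $\pi(u)\ne v$. A good rung exists. To see this, take a shortest path in $H-v$ from $\{x,y\}\setminus\{v\}$ to $C$. All its vertices in $J$ have a projection other than $v$, so its last edge is good.

Let $qu$ be the last good rung, $q'u'$ the next rung, and $F$ the face between them. We have $\pi(u')=v$ or $q'=a^*$. So the boundary of $F$ contains a path in $J$ from $u$ to a vertex with projection $v$, and hence it contains $v$. Obtain $H^*$ from $H$ by drawing a new path $um'v$ in $F$. We apply the peeling step to $H^*$, with $Q:=\Phi[b,q]$ and $s=m$.

Let $X$ consist of $m'$ and the vertices of $J$ whose projection is not $v$. Then $X\subseteq V(U)\cup\{m'\}$. By the choice of $qu$, the only neighbor of $X$ in $H^*-Q$ is $v$. So the chain $K_1$ from $x$ to $y$ in $H^*-Q$ lies in $X\cup\{v\}$, and the chain $K_2$ from $m$ to $v$ avoids $X$. We take $K:=K_1\cup K_2$.

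The path $v,m',u,\dots,\pi(u)$ joins two distinct vertices of $K_0$ and is otherwise disjoint from it. Together with $K_0$ and an edge $xy$, it forms a 2-connected graph. Hence it lies on a path from $x$ to $y$. It also lies on a cycle of $H^*-Q$, so $m'$ belongs to a 2-connected block $M$ of $K_1$. One of the two faces at $m'$ contains $q$, so $um'v$ is part of $C_M$.

The side blocks and the blocks of $K_2$ are outer cases. On a block of $K_1$, both $s$ and $w$ have the same projection as $v$. So every block of $K_1$ other than $M$ has only ends as required vertices. One of its ends is a cut vertex and thus on its outer cycle, so Theorem~\ref{thm:T} gives a suitable path between the ends. In $M$, we need a Tutte path between the ends through $m'$, which then contains $v$ as well. If $K_1\ne M$, Theorem~\ref{thm:T} gives this path, too. If $K_1=M$, then $M$ is the \emph{successor}. It is the spiral instance given by the face $F$ and the path $\Phi':=C_M-m'$ from $v$ to $u$, and it has fewer vertices than $H$.

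By Lemma~\ref{lem:Q}, $R$ is a Tutte subgraph of $H^*$. Delete $m'$ from $R$ and add the edge $qu$. In the path from $x$ to $y$ in $K_1$, this replaces $vm'u$ by a path from $v$ through $K_2$ to $m$, and on through $b$, $Q^*$ and $q$ to $u$. The remaining components and their neighbors do not change, so we obtain an $x$-$m$-$y$-path of $H$. This proves Theorem~\ref{thm:S}. For the algorithm we need one more fact.

\begin{lemma}\label{lem:spiral}
The successor of a tame spiral instance is tame.
\end{lemma}
\begin{proof}
Let $B$ be as in (S2). Every inner face of $H$ or $H^*$ lies in a face of $G$, and we say that it touches a ball if that face does. All vertices of $M$ except $m'$ and possibly $v$ are in $U$, and hence not in $B$. For an edge $e$ of $\Phi'$, the face $F_e$ of $H^*$ behind $e$ is an inner face. It meets $Q$ by Lemma~\ref{lem:disc}.

If $q\in B$, then $V(Q)\subseteq B$. So $F$ and all $F_e$ touch $B$. Hence $\Phi'$ is an arc, and $B$ satisfies (S2) for the successor.

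Let $q\notin B$, and let $L$ consist of $m$ and the vertices of $H$ in $B$. This is an initial segment of the path $m,b,\dots,q$ that does not contain $q$; in particular, it avoids $M$. An inner face of $H$ touches $B$ if and only if it meets $L$. Thus $F$ does not touch $B$. We claim that every vertex $p\ne v$ of $M$ in $B^+$ lies on $\Phi'$, and that $F_e$ touches $B$ for every edge $e$ of $\Phi'[v,p]$.

As $p\in U$, it lies on an inner face $F_p$ of $H$ that contains a vertex $g\in L$. Since $F_p\ne F$, this is a face of $H^*$. It is not inside $M$, so $p\in\Phi'$. Let $O$ be the cycle that runs from $m$ along $C$ to $q$, then to $u$, back along $\Phi'$ to $v$, and through $K_2$ to $m$. All faces $F_e$ lie on the side of $O$ opposite to the interior of $M$, and so does $F_p$. For $p=u$, this holds because the faces at $u$ on the side of $M$ are inner faces of $M$ and one part of $F$.

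Now let $e$ be an edge of $\Phi'[v,p]$ with $F_e\ne F_p$, and let $g'$ be a vertex of $Q$ on $F_e$. Draw a curve from $p$ to $g$ in $F_p$, and one from the midpoint of $e$ to $g'$ in $F_e$. If $g'$ came after $g$, the ends would appear on $O$ in the order $g,g',p,e$, contradicting (J). So $g'\in B$, which proves the claim.

By the claim, the vertices of $M$ in $B^+$ form an initial segment of $\Phi'$, which is empty or a level path for $B$. The faces $F$ and $F_e$ all touch $B^+$, since $V(Q)\subseteq B^+$. So the rest of $\Phi'$ is an arc, and $B^+$ satisfies (S2) for the successor.
\end{proof}

\section{A Logarithmic Time Algorithm}
Call a function \emph{fast} if a deterministic CRCW PRAM with polynomially many processors computes it in time $O(\log n)$. Fast functions are closed under composition and under polynomially many parallel calls. Distances in unweighted graphs and transitive closures of digraphs are fast by repeated squaring. We use the following theorem, which covers all logarithmic-space computations as a special case.

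\begin{theorem}[Sudborough~\cite{Sudborough}, Dymond and Ruzzo~\cite{DR}]\label{thm:pda}
Suppose that a deterministic Turing machine with a work tape of size $O(\log n)$ and an unbounded stack accepts a language in polynomial time. Then a PRAM with polynomially many processors decides this language in time $O(\log n)$, even without concurrent writes.
\end{theorem}

By Reingold's theorem~\cite{Reingold}, connectivity in undirected graphs can be decided in logarithmic space. Components, blocks, chains, projections, discs and pockets reduce to connectivity tests in a graph or its dual, and faces are traced in the rotation system. So the objects of Lemmas~\ref{lem:corner}, \ref{lem:one} and~\ref{lem:gap}(b) can be computed in logarithmic space from the data named there. We resolve all free choices by smallest labels, so that every instance has one well-defined solution.

\paragraph{The outer case.}
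We first compute all balls and all arcs. This is fast by Lemma~\ref{lem:arcs}: a level path is the unique path between two vertices of a digraph, and its edges are those whose deletion destroys reachability. We then list the $O(n^{12})$ 3-sided instances whose sides are arcs. By Lemma~\ref{lem:tame}, the list contains every instance of the recursion for $G$. An instance can now be named by its index, which has $O(\log n)$ bits.

Algorithm~\ref{alg:gap} returns the gap at $e$ of the solution of $H$. It is correct by Lemmas~\ref{lem:one} and~\ref{lem:gap}. It finds the index of a 2-connected child by searching the list, and aborts if the child is missing. This never happens if the first call is on a tame instance.

\begin{algorithm}[ht]
\caption{\textsc{Gap}$(H,e)$ for a 3-sided instance or single edge $H$, and an edge $e$ of $C_H$}\label{alg:gap}
\begin{algorithmic}[1]
\If{$H$ is a single edge} \Return $e$ \EndIf
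\State compute $Q$ and $K$ as in Section~\ref{sec:outer}
\If{$e\in Q$}
  \State $W\gets\emptyset$
  \If{$K\ne s$}
    \State compute $M$ and $e'$ by Lemma~\ref{lem:one}
    \State $W\gets$ the pocket in $M$ of \textsc{Gap}$(M,e')$
  \EndIf
  \State compute from $W$ the side block $D$ containing $e$, and its corner
  \State \Return \textsc{Gap}$(D,e)$
\EndIf
\If{$e$ lies in a core or side block $J$} \Return \textsc{Gap}$(J,e)$ \EndIf
\State \Return the gap given by Lemma~\ref{lem:gap}(b)
\end{algorithmic}
\end{algorithm}

The blocks $M$ and $D$ may overlap in many vertices. However, the overlap lies in the pocket returned by the first call, and we do not need to charge that call to its pocket.

\begin{lemma}\label{lem:calls}
The recursion tree of \textsc{Gap}$(H,e)$ has at most $n^2$ nodes.
\end{lemma}
\begin{proof}
Let $\mu(H,e)$ be the number of vertices of $H$ outside the pocket of the gap at $e$. Then $\mu(H,e)\ge2$, as the ends of the gap are counted. If the only recursive call is on $(J,e)$, Lemma~\ref{lem:gap}(a) gives $\mu(J,e)\le\mu(H,e)$.

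Suppose that there are two calls. By Lemma~\ref{lem:one}, $M-W$ avoids $D$. By Lemma~\ref{lem:gap}(a), the pocket at $e$ in $H$ equals the one in $D$. Hence
\[
\mu(M,e')+\mu(D,e)\le\mu(H,e).
\]
So the tree has at most $n/2$ leaves. Its depth is less than $n$, since every child has fewer vertices than its parent.
\end{proof}

A call stores $O(\log n)$ bits on the stack and otherwise works in logarithmic space. By Lemma~\ref{lem:calls}, the total time is polynomial. So Theorem~\ref{thm:pda} applies to the problem of testing whether \textsc{Gap}$(H,e)$ returns a given gap, with the list as part of the input. We run these tests for all instances, edges and candidate gaps in parallel.

From the gaps, Lemma~\ref{lem:one} gives all children of all tame instances. A transitive closure then finds the descendants of $G$. The solution consists of the descendants that are single edges and the edge $\varepsilon$ of every other descendant, including $G$. Hence the outer case is fast.

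\paragraph{One or two interior ends.}
Consider the construction of Section~\ref{sec:T}. Since the outer case is fast, so is the computation of the successor of an instance, of $\hat P$, and of the paths in all core blocks other than the successor. None of these depends on the solution of the successor. We carry out this computation in parallel for all $O(n^8)$ instances whose sides are arcs. A transitive closure gives the sequence $I_0,\dots,I_k$ of instances that starts with $G$, where $k\le n$.

Let $e$ be an outer edge of $I_i$. By Lemmas~\ref{lem:one}, \ref{lem:gap} and~\ref{lem:cut}, the gap of the solution of $I_i$ at $e$ depends on at most one gap of the solution of $I_{i+1}$, at an edge $e'$ that is known in advance. Given this gap, it is fast to compute, as at most one side block has to be solved by the outer case.

We do this in parallel for all $i$, all $e$ and all $O(n^2)$ candidates $\Gamma'$ for the gap at $e'$. Computations that fail or exceed their bounds are discarded. If the result is $\Gamma$, we create a directed edge from $(i+1,e',\Gamma')$ to $(i,e,\Gamma)$. If no gap of $I_{i+1}$ is needed, we mark $(i,e,\Gamma)$. By downward induction on $i$, a triple $(i,e,\Gamma)$ is reachable from a marked triple if and only if $\Gamma$ is the true gap. So a second transitive closure gives all gaps, and thereby all side blocks of all $I_i$. We solve these in parallel, take the union of all pieces and drop the artificial edges. Hence the paths of Theorem~\ref{thm:T} are fast to compute.

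The same argument now applies to Section~\ref{sec:S}. By Lemma~\ref{lem:spiral}, its sequence stays among the $O(n^9)$ spiral instances that satisfy (S1). Apart from the successor, each step uses only outer cases and Theorem~\ref{thm:T}, in a constant number of parallel rounds. Deleting $m'$ and adding $qu$ does not change the gaps of $R$. Hence the paths of Theorem~\ref{thm:S} are fast to compute, and list ranking puts their edges in order. This proves the upper bound of Theorem~\ref{thm:main}.

\paragraph{The lower bound.}
Given bits $b_1,\dots,b_k$, take vertices $x$, $y$ and $(i,j)$ for $0\le i\le k$ and $j\in\{0,1\}$. Join $(i-1,j)$ to $(i,j\oplus b_i)$, join $x$ to both $(0,j)$, and join $y$ to both $(k,j)$. This graph is a cycle and can be built in constant time. The only path from $x$ to $y$ through the edge between $x$ and $(0,0)$ uses the edge between $(k,0)$ and $y$ if and only if the bits have even sum. Beame and H\aa stad~\cite{BH} showed that parity needs time $\Omega(\log k/\log\log k)$ on a CRCW PRAM with polynomially many processors. This completes the proof of Theorem~\ref{thm:main}. \qed

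\begin{proof}[Proof of Corollary~\ref{cor:ham}]
Let $Z$ consist of $x$, $y$ and the ends of $\alpha$, so that $|Z|\ge3$. At most one of the two faces at $\alpha$ has vertex set $Z$. Choose as outer face one that does not, and compute the path $P$ of Theorem~\ref{thm:main}. If $P$ had only three vertices, it would miss an outer vertex, and the at most two neighbors of that component would separate the graph. So $P$ has at least four vertices. The at most three neighbors of any component of $G-P$ would then separate $G$. Hence $P$ is Hamiltonian. For the cycle, let $xy$ be the second given edge.
\end{proof}

Finally, the proof of Lemma~\ref{lem:three} consists of two rounds of parallel calls to the outer case.

\begin{corollary}\label{cor:three}
A Tutte cycle through three given outer edges of a 2-connected plane graph can be computed in time $O(\log n)$ on a CRCW PRAM with $n^{O(1)}$ processors.
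\end{corollary}

\end{document}
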